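\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Complex poles and Newton polygons]{Local zeta functions for curves, complex poles and Newton polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f(x,y)$ be any polynomial over a non-archimedean local field of any characteristic. From the iterated Newton polygons of $f$ we form a polynomial $D(t)$, with $t=q^{-s}$. We prove that $D$ is the exact denominator of the local zeta function of $f$ near a point, non-real poles included, in two situations: when $f$ has good reduction and $q$ is large in terms of $\deg f$, and over every sufficiently large finite extension of the ground field. With no hypothesis, $D$ gives exactly the real parts of these poles. For squarefree $f$ over a number field we find all poles of the integral over $O^2$ at almost all places. We also treat twists by characters, for a set of primes of positive density. Examples show that the hypotheses cannot be dropped.
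\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a non-archimedean local field of any characteristic, $O$ its valuation ring, $\pi$ a uniformizer, and $q$ the cardinality of the residue field. We put $|\pi|=q^{-1}$ and give $O$ measure one. For a non-constant $f\in K[x,y]$ and a compact open set $\Omega\subset K^2$, Igusa's local zeta function is
\[
Z(s,f,\Omega)=\int_\Omega |f(x,y)|^s\,|dxdy|,\qquad \operatorname{Re}s>0 .
\]
Replacing $|\cdot|^s$ by a quasi-character $\omega$ of $K^\times$ gives the twisted function $Z(\omega,f,\Omega)$. We put $t=\omega(\pi)$, so $t=q^{-s}$ in the untwisted case.

These integrals are rational functions of $t$; see \cite{I1,D} and Section 2. For $f\in O[x,y]$, the denominator of $Z(s,f,O^2)$ gives the shortest linear recurrence eventually satisfied by the numbers of zeros of $f$ modulo $\pi^m$. To find it one needs all the poles, not only their real parts.

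Saia and Zuniga-Galindo \cite{SZ} used two generations of Newton polygons to give a list of candidates for the real parts of the poles when $f$ is arithmetically non degenerate. We allow an arbitrary $f$, iterate the polygons as often as needed, and select certain \emph{essential} facets. Their numerical data $(N,\nu)$ give a polynomial $D(t)$, a product of divisors of the binomials $1-q^{-\nu}t^N$. The statement one would like is that $D$ is the exact denominator. We settle it as follows (Theorem \ref{main}). Let $\Omega$ be a small ball around a zero of $f$.
\begin{itemize}
\item The real parts of the poles, and the orders of the real poles, are always those given by $D$.
\item $D$ is the exact denominator if $f$ has good reduction and $q>q_0(\deg f)$. This covers almost all completions of a number field.
\item For every $f$, $D$ is the exact denominator over all sufficiently large finite extensions of $K$.
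\item Without a hypothesis the statement is false (Section 3).
\end{itemize}
The second and third assertions hold for every $\Omega$, apart from the simple poles attached to the components of the curve itself. For squarefree $f$ and $\Omega=O^2$, Corollary \ref{global} decides these too at almost all places. Theorem \ref{twist} deals with characters.

The closest earlier result is that of Ibadula and Segers \cite{IS}. Completing work of Strauss, Meuser, Igusa, Loeser and Veys \cite{St,M,I2,Lo,V1}, they determined the \emph{real} poles for every $f$ over a $p$-adic field. The first assertion above is thus due to them in characteristic zero; we give a short proof valid in all characteristics. The non-real poles were known for absolutely analytically irreducible curves \cite{I2}. The remark at the end of \cite[Section 3]{IS} leaves them open as soon as an exceptional curve has more than three intersection points, or a non-rational one. Further lists of candidates are in \cite{AL,HLN}. The polar loci of the topological and motivic zeta functions are treated in \cite{V2,T}. No result of \cite{SZ} is used here; see Example \ref{third} for a comparison.

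At a real pole, cancellation is excluded by signs. At a non-real pole the contributions are complex numbers. We exclude cancellation by a linear independence statement for rational functions (Lemma \ref{indep}), which rests on the fact that adjacent components have coprime $\nu$'s. We do not compute $q_0$, and we do not determine the poles for wildly ramified characters. For a fixed field with bad reduction, the zeros of $D$ not covered by Theorem \ref{main} have to be tested with the explicit formula \eqref{tree}.

Section 2 reviews resolutions and residues. Section 3 computes four examples in which expected poles are missing. Section 4 defines $D$ and relates it to Newton polygons. Section 5 studies the integrals that make up the residues. Section 6 contains the main result.

\section{Preliminaries}

\subsection{Resolution over $K$}
Let $d=\deg f$ and let $C$ be the reduced curve $f=0$. A $K$-point of a reduced curve on a smooth surface is a \emph{normal crossing point} if it has multiplicity one, or multiplicity two with two distinct rational tangents. We blow up the $K$-points of the reduced total transform that are not of this kind, as long as there are any, and obtain $h:Y\to\mathbb A^2_K$.

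The usual argument \cite[V.3]{H} shows that the process stops, in any characteristic. Blowing up a point of multiplicity $m$ lowers the arithmetic genus of the projective strict transform by $m(m-1)/2$, and this genus stays between $1-d$ and $(d-1)(d-2)/2$. At a smooth point of the strict transform, a blow-up lowers the contact with the older exceptional curves. Hence the number of steps, the number of singular $K$-points of $C$, and the numerical data below are bounded in terms of $d$.

The \emph{components over $\Omega$} are the exceptional curves above points of $\Omega$, and the \emph{strict components}, that is, the strict transforms of the irreducible factors of $f$ that have a $K$-point over $\Omega$. If a component $E$ is locally $\{x=0\}$, we write
\[
f\circ h=x^{N}f_E,\qquad \operatorname{Jac}h=x^{\nu-1}j_E ,
\]
with $f_E,j_E$ not divisible by $x$. We call $(N,\nu)=(N_E,\nu_E)$ the \emph{data} of $E$ and $\lambda_E=\nu/N$ its \emph{ratio}. A strict component has data $(M,1)$, where $M$ is the multiplicity of the factor. A \emph{crossing} is a $K$-point of $Y$ where the total transform has two local branches.

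A ball $P+(\pi^kO)^2$ with $f(P)=0$ is \emph{small} if it contains no singular point of $C$ except possibly $P$, and if the strict transform over it is a disjoint union of discs centred over $P$, on which $f_E$ and $j_E$ are monomials times functions of constant absolute value. By compactness this holds for all large $k$. Over a small ball we count each disc as a separate component and call it a \emph{branch}.

\subsection{Numerical data}
Let $E\simeq\mathbb P^1_K$ be exceptional. At its centre take coordinates in which the older exceptional curves are among the axes. Let $\Phi$ and $\Psi$ be the initial forms there of the pull-back of $f$ and of the Jacobian. Then $N=\deg\Phi$, the form $\Psi$ is a multiple of $x^{\nu_1-1}y^{\nu_2-1}$, and $\nu=\nu_1+\nu_2$. For a closed point $p$ of $E$, let $m_p$ and $n_p-1$ be its multiplicities in $\Phi$ and $\Psi$, and put $\alpha_p=n_p-\lambda_Em_p$. We call $p$ \emph{special} if $m_p>0$; otherwise $n_p=\alpha_p=1$. Counting degrees gives
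\begin{equation}\label{sum}
\sum_p(\deg p)(1-\alpha_p)=2 .
\end{equation}
The numbers $m_p$ and $n_p-1$ are the orders at $p$ of $f_E|_E$ and $j_E|_E$ when $E$ is created. Each later blow-up at $p$ adds $(N,\nu)$ to $(m_p,n_p)$ in this description. The rational special points are the crossings on $E$. Thus, if $E'$ crosses $E$ at $p$,
\[
(N_{E'},\nu_{E'})\equiv(m_p,n_p)\pmod{\mathbb Z(N,\nu)},\qquad \alpha_p=N_{E'}(\lambda_{E'}-\lambda_E).
\]
At a crossing on a strict component we put $(m_p,n_p)=(N_{E'},\nu_{E'})$ and define $\alpha_p$ in the same way.

The bound in the next lemma is due to Loeser \cite{Lo}, and the ordering of the graph to Veys \cite{V2}. We include proofs because $K$ may be imperfect.

\begin{lemma}\label{data}
Let $E$ be exceptional.
\begin{enumerate}
\item For every set $\delta$ of rational points of $E$, the integer $1+\sum_{p\in\delta}(n_p-1)$ is prime to $\nu$.
\item Every special point satisfies $-1\le\alpha_p<1$.
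\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the order of creation. Suppose that the centre lies on an exceptional curve $E_1=\{x=0\}$ with data $(N_1,\nu_1)$, and let $m=\operatorname{ord}f_{E_1}(0,y)$. The pair attached to the centre on $E_1$ is congruent to $(m,\nu_2)$. Hence $\gcd(\nu_1,\nu_2)=1$ and $\nu_2-m\nu_1/N_1\ge-1$. The coprimality is trivial if there is no older curve. The integer in (1) is $1$, $\nu_1$, $\nu_2$ or $\nu-1$, so (1) follows.

Let $m'$ be the multiplicity of $f_{E_1}$ at the centre. Then $0<m'\le m$ and $N=N_1+m'$. At $p=E\cap E_1$ we get
\[
N\alpha_p\le N\nu_1-\nu N_1=\nu_1m'-\nu_2N_1\le N_1<N .
\]
The other axis is treated in the same way. At any other special point $\alpha_p=1-\lambda_Em_p<1$. The lower bound follows from \eqref{sum}.
\end{proof}

A component is \emph{minimal} if all its $\alpha_p$ are non-negative. By \eqref{sum}, a non-minimal exceptional curve has exactly one point $p_0$ with $\alpha_{p_0}<0$. This point is rational, and all other $\alpha_p$ are positive. If two points have $\alpha_p=0$, they are the only special points.

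\begin{lemma}\label{order}
Over a small ball, the minimal components are those of smallest ratio, and they form a chain. If two crossing components have the same ratio, they are minimal and the ratio is $1/n$ for an integer $n$.
\end{lemma}

\begin{proof}
The dual graph is a tree whose interior vertices are exceptional. If an interior vertex of a path has $\alpha_p\le0$ towards its predecessor, it has $\alpha_p\ge0$ towards its successor. So the ratio never decreases along a path that starts at a minimal component. This identifies the minimal components and shows that they form a connected set. It is a chain, since no component has three points with $\alpha_p=0$. A component with one such point is minimal. Finally, two crossing components have coprime $\nu$'s, so a common ratio has numerator $1$.
\end{proof}

\subsection{Residues}
Let $J(\omega)$ be the set of components over $\Omega$ with $\omega^N|\cdot|^\nu=1$. For $E\in J(\omega)$, the complex measure
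\[
\mu_E=\omega(f_E(0,y))\,|j_E(0,y)|\,|dy|
\]
on the complement of the crossings in $E(K)$ does not depend on the coordinates. If $E$ is exceptional, $\mu_E=\omega(\Phi(1,z))|\Psi(1,z)||dz|$.

Near a crossing $p$ with local coordinate $z$ we have $\mu_E=w_p\,\omega_p(z)|dz/z|$, where $w_p\ne0$ is a constant and $\omega_p=\omega^{m_p}|\cdot|^{n_p}$. Put
\[
u_p=q^{n_p}t^{-m_p},\qquad\text{so that } |u_p|=q^{\alpha_p}.
\]
We call $p$ a \emph{double crossing} if $\omega_p=1$, that is, if both local branches belong to $J(\omega)$. In that case both branches give the same $w_p$. If there is no double crossing, let $I_E$ be the total mass of $\mu_E$ over $\Omega$, computed with the rule
\begin{equation}\label{rule}
\int_{\pi^kO}\omega_p(z)\left|\frac{dz}z\right|=
\begin{cases}(1-q^{-1})\,u_p^{-k}/(1-u_p^{-1})&\text{if $\omega_p$ is unramified,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}
The next lemma is standard \cite{La,Lo,S}.

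\begin{lemma}\label{res}
Put $\kappa=(1-q^{-1})/\log q$. The function $Z(\omega|\cdot|^\sigma,f,\Omega)$ has a pole of order at most two at $\sigma=0$. The coefficient of $\sigma^{-2}$ is $\kappa^2\sum_pw_p/(N_EN_{E'})$, summed over the double crossings. If there are none, the pole is at most simple, with residue
\[
\kappa\sum_{E\in J(\omega)}I_E/N_E .
\]
In this sum $I_E=0$ if $E$ is exceptional with at most two special points, all rational.
\end{lemma}

\begin{proof}
Partition the $K$-points of $Y$ over $\Omega$ into polydiscs on which the integrand is a constant times a product of quasi-characters of the coordinates. Each integral is a product of two factors of the form \eqref{rule}. This gives rationality and both formulas. In the last case, choose $z$ so that the special points are among $0$ and $\infty$. Then $\mu_E$ is a multiple of $\omega'(z)|dz/z|$ on all of $K^\times$, with $\omega'\neq1$, and \eqref{rule} gives total mass zero.
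\end{proof}

An exceptional curve has \emph{good reduction} if, in suitable coordinates,
\[
\Phi=\varepsilon\prod_p\Phi_p^{m_p},\qquad\Psi=\varepsilon'\prod_p\Phi_p^{n_p-1},\qquad\varepsilon,\varepsilon'\in O^\times,
\]
where the $\Phi_p$ are forms over $O$ with irreducible, pairwise non-proportional reductions. If $\omega$ is unramified, each residue disc of $E$ then has mass $1/q$, except those of the rational special points. Hence
\begin{equation}\label{good}
qI_E=q+1+\sum_{p\text{ rational special}}c(u_p),\qquad c(u)=\frac{q-1}{u-1}-1=\frac{q-u}{u-1}.
\end{equation}

\section{Model cases}

In each of the following cases a natural candidate is not a pole. They account for the hypotheses in Section 6.

\subsection{Bad reduction: $xy(y-x)(y-\pi x)$}\label{ex1}
One blow-up gives a curve with data $(4,2)$ and four special points. For $t^4=q^2$, each has $u=q/t$. Splitting $\mathbb P^1(K)$ into $|z|>1$, $|z|=1$ and $|z|<1$, we get
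\[
qI_E=\Big(1+\frac{t^2}q\Big)\Big(q-2+\frac{2(q-1)}{u-1}\Big)=\frac{(q+t^2)(q-2+t)}{q-t}.
\]
So $t=\pm i\sqrt q$ is never a pole. For $q=4$, neither is $t=-\sqrt q$.

\subsection{Good reduction and small $q$}\label{ex2}
Let $q=4$, let $\vartheta\in O$ be a primitive cube root of unity, and put
\[
f=y(y^3-x^3)(y-1)\big((y-1)^3-\vartheta x^3\big),\qquad\Omega=O^2 .
\]
The only centres are $(0,0)$ and $(0,1)$. Both curves have data $(4,2)$ and good reduction. They have four and one rational special points, respectively. At $t=-2$ we have $u=c(u)=-2$, so \eqref{good} gives $-3$ and $3$. The two contributions cancel.

\subsection{The strict transform: $y^2-x^3+x^4$}\label{ex3}
Let $q\equiv3\pmod 4$, $\Omega=O^2$ and $t=q$. The exceptional curves have data $(2,2)$, $(3,3)$, $(6,5)$, and the first two contribute zero. The formulas $x=z^2/(1+z^2)$, $y=z^3/(1+z^2)^2$ identify $\mathbb P^1(K)$ with the strict transform over $O^2$. Its measure is $|dx/2y|=|dz/z^2|$, of total mass zero. So $s=-1$ is not a pole.

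\subsection{A cubic character: $y^3-x^4y$}\label{ex4}
Let $q=p^{2k}$ with $p\equiv2\pmod3$ odd, and let $\chi=\omega|_{O^\times}$ have order three. The second blow-up has data $(6,3)$, with $\Phi=x^3y(y^2-x^2)$ and $\Psi=x$. For $t^6=q^3$, the point at infinity has $u=q^2t^{-3}=\pm p^k$, and
\[
qI_E=1+\sum_{z\in\mathbb F_q}\chi(z^3-z)+u .
\]
The elliptic curve $w^3=z^3-z$ has $p+1$ points over $\mathbb F_p$. So both its Frobenius eigenvalues over $\mathbb F_q$ equal $(-p)^k$, and $qI_E=u-(-p)^k$. Three of the six candidates are not poles.

\section{Essential curves and Newton polygons}

\subsection{The expected denominator}

\begin{definition}
An exceptional curve is \emph{essential} if it has at least three special points, or a non-rational one. Let $\mathcal N$ be the set of integers $n$ such that some crossing over $\Omega$ has both ratios equal to $1/n$. Put
\[
D(t)=\operatorname*{lcm}_E\big(1-q^{-\nu_E}t^{N_E}\big)\cdot\prod_{n\in\mathcal N}\big(1-q^{-1}t^n\big),
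\]
where $E$ runs through the essential curves and the strict components over $\Omega$. Put $o(\omega)=2$ if there is a double crossing. Otherwise put $o(\omega)=1$ if $J(\omega)$ contains an essential curve or a strict component, and $o(\omega)=0$ if it does not.
\end{definition}

\begin{lemma}\label{upper}
The order of the pole at $\omega$ is at most $o(\omega)$. For unramified $\omega$, the number $o(\omega)$ is the multiplicity of $t$ as a zero of $D$. If $\Omega$ is a small ball and $o(\omega)=2$, then $\omega$ is a double pole.
\end{lemma}

\begin{proof}
The bound is Lemma \ref{res}. A crossing with both ratios $1/n$ has data $\nu(n,1)$ and $\nu'(n,1)$ with $\nu,\nu'$ coprime. So it is double exactly when $\omega^n|\cdot|=1$. In that case the whole minimal chain through it lies in $J(\omega)$. By \eqref{sum}, an exceptional end of the chain is essential. This gives the second assertion. On an interior curve of the chain, $\mu_E$ is a multiple of $|dz/z|$. So $w_p$ is the same at all crossings of the chain, and Lemma \ref{res} gives the third assertion.
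\end{proof}

Let $t$ be a zero of $D$. Write $|t|=q^\lambda$, with $\lambda=\nu_0/N_0$ in lowest terms. Then
\[
\zeta=q^{-\nu_0}t^{N_0}
\]
is a root of unity. We call $t$ \emph{principal} if $\zeta=1$. We say that $t$ is of \emph{strict type} if $t^M=q$ for the multiplicity $M$ of a strict component over $\Omega$. Positive zeros, double zeros and zeros of strict type are principal. We say that $f$ has \emph{good reduction} if all essential curves over $\Omega$ do.

\begin{lemma}\label{almost}
A polynomial over a number field $F$ has good reduction over almost all completions $F_v$.
\end{lemma}

\begin{proof}
The centres over any $F_v$ are among the centres over $\overline F$ and the nodes of $C$. These are finite in number. Choose coordinates at each over its field of definition, and split $\Phi$ and $\Psi$ into constants and linear forms. At almost all places the constants are units, and the distinct linear forms are integral with unit determinants. The irreducible factors over $F_v$ then have separable, pairwise coprime reductions. These are irreducible by Hensel's lemma.
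\end{proof}

\subsection{Iterated Newton polygons}
We use the classical Newton process; compare \cite{CV}. Move a zero $P$ of $f$ to the origin and start with $\nu=1$. Stop if the origin is a normal crossing point. Otherwise let $\gamma$ be a compact facet of the Newton polygon. Let $(a,b)$ be its primitive normal vector and $N_\gamma$ the weighted degree of its face polynomial. Write that polynomial as
\[
x^{i+b\deg\varphi}\,y^j\,\varphi(y^a/x^b),\qquad\varphi(0)\ne0,
\]
and put
\[
\nu_\gamma=a\nu+b,\quad\lambda_\gamma=\frac{\nu_\gamma}{N_\gamma},\quad
\alpha_\gamma=\frac{1-\lambda_\gamma j}{a},\quad\alpha'_\gamma=\frac{\nu-\lambda_\gamma i}{b}.
\]
For each root $\theta\in K$ of $\varphi$, substitute
\[
x=x_1^a(y_1+\theta)^{a'},\quad y=x_1^b(y_1+\theta)^{b'},\qquad ab'-a'b=1,\quad a',b'\ge0,
\]
replace $\nu$ by $\nu_\gamma$, and repeat. The polygons of the second generation correspond to the arithmetic Newton polygons of \cite{SZ}.

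\begin{definition}
The facet $\gamma$ is \emph{essential} if $\varphi$ does not split over $K$, or if the number of distinct roots of $\varphi$, plus the number of $\alpha_\gamma,\alpha'_\gamma$ that differ from $1$, is at least three.
\end{definition}

\begin{proposition}
The process is finite. The essential facets correspond to the essential curves over $P$, with data $(N_\gamma,\nu_\gamma)$. If $P$ is not a normal crossing point, it contributes $n$ to $\mathcal N$ exactly when some essential facet has $\lambda_\gamma=1/n$ and either $\alpha_\gamma\alpha'_\gamma=0$ or $\varphi$ has a root in $K$ of multiplicity $n$.
\end{proposition}

\begin{proof}
A regular subdivision of the fan of the polygon is a sequence of blow-ups of $K$-points. After it, normal crossings can fail at $K$-points over the origin only at the roots $\theta$, where the substitution gives a chart. Each step blows up one of the finitely many centres of $h$. So the process stops, with a surface that dominates $Y$ over $P$. The additional curves come from normal crossing points, so they have at most two points with $\alpha_p\ne1$, all rational. The essential curves are therefore those with three points where $\alpha_p\neq1$, or with a non-rational one.

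On a toric curve such points are among the two toric points and, for a facet, the zeros of $\varphi$. A zero of multiplicity $m$ has $\alpha_p=1-\lambda_\gamma m$. The data are linear on the cones of the fan, and $a(a',b')=a'(a,b)+(0,1)$. This gives the value $\alpha_\gamma$ at one toric point; $\alpha'_\gamma$ is found symmetrically.

For the last assertion it suffices to see that a minimal chain with a crossing has an exceptional end. If both ends were branches, the chain would be the whole graph and no curve would be essential. But the last curve created is essential, since otherwise its centre was a normal crossing point.
\end{proof}

\subsection{Examples}

\begin{example}
Let $f=(y^3-x^2)^2+x^4y^4$ and $\operatorname{char}K\ne2$. The first facet has data $(12,5)$, with $\alpha_\gamma=1/3$, $\alpha'_\gamma=1/2$ and $\varphi=(z-1)^2$. The transform is a unit times $x^{12}(y^2+x^8(1+y)^4)$. Its facet has data $(20,9)$, with $\alpha_\gamma=1$, $\alpha'_\gamma=-1/10$ and $\varphi=z^2+1$. Near the origin,
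\[
D=(1-q^{-5}t^{12})(1-q^{-9}t^{20}),
\]
multiplied by $1-q^{-1}t$ if $-1$ is a square in $K$. The candidate $-1/2$ of \cite{SZ} is not the real part of a pole.
\end{example}

\begin{example}\label{third}
Let $f=y(y-x)^2+2x^3(y-x)+x^5$ over $\mathbb Q_{11}$. The first polygon has facets with normals $(1,1)$ and $(1,2)$. The face functions of \cite{SZ} become $x^3((w-1+x)^2+(w-1)^3)$ for $y=wx$, and $x^4(w-2+x(1+2w-2w^2))$ for $y=wx^2$. The first is $f$ itself, and neither has a singular point on the torus. So $f$ is arithmetically non degenerate as defined in the arXiv version of \cite{SZ}, whose list is
\[
-1,\ -4/5,\ -3/4,\ -2/3,\ -3/5,\ -1/2 .
\]
However, two steps with normal $(1,1)$ lead to $x^5(y^2+x(y-1)^3)$ with $\nu=3$. Its facet is essential, with data $(12,7)$. The origin is the only singular point, so $-7/12$ is a pole by Proposition \ref{sign}. Thus two generations of polygons do not suffice under that definition.
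\end{example}

\section{Integrals of type $I_E$}

In this section $\omega=|\cdot|^s$, and $t$ is a simple zero of $D$ with invariants $\lambda=\nu_0/N_0$ and $\zeta$. Put
\[
R(t)=\sum_{E\in J(\omega)}qI_E/N_E .
\]
By Lemma \ref{res}, $t$ is a pole if and only if $R(t)\ne0$.

Let $E\in J(\omega)$ be essential, with a coordinate $z$. Let $a_i\in\overline K$ be the roots, with multiplicity, of the monic irreducible polynomials that define the special points $p\ne\infty$. Then
\[
\mu_E=w\prod_i|z-a_i|^{\gamma_i}|dz|,\qquad\gamma_i=n_p-1+sm_p ,
\]
where $w$ is a monomial in $q$ and $t$. Put $\beta_i=-\operatorname{Re}\gamma_i=1-\alpha_p>0$, so $\sum\beta_i\le2$. Let $b_i\in K$ be a point nearest to $a_i$. For $z\in K$ we have $|z-a_i|=\max(|z-b_i|,|a_i-b_i|)$.

\subsection{Signs}
In characteristic zero the next statement is contained in \cite{IS}.

\begin{proposition}\label{sign}
Let $t=q^\lambda$. Let $E\in J(\omega)$ be essential, or a branch over a small ball. Then $I_E>0$ if $E$ is minimal, and $I_E<0$ otherwise.
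\end{proposition}

\begin{proof}
If $E$ is minimal, $\mu_E$ is a finite positive measure. For a non-minimal branch, use \eqref{rule} with $0<u_p<1$.

Otherwise put $p_0$ at infinity. Then $\beta=\sum\beta_i=1+\alpha_{p_0}$ lies in $(0,1)$. The measure $|z|^{-\beta}|dz|$ has total mass zero and agrees with $\mu_E/w$ near infinity. Hence
\[
I_E=w\int_K\Big(\prod_i|z-a_i|^{-\beta_i}-|z|^{-\beta}\Big)|dz| .
\]
The inequality of the arithmetic and geometric means gives
\[
\prod_i|z-a_i|^{-\beta_i}\le\sum_i\frac{\beta_i}\beta\,|z-b_i|^{-\beta}.
\]
It is strict near $b_1$: since $E$ is essential, not all $a_i$ equal $b_1$, so the left side grows more slowly. Finally $\int_K(|z-b|^{-\beta}-|z|^{-\beta})|dz|=0$ for all $b\in K$.
\end{proof}

\subsection{The tree of balls}
The balls of $K$ that contain some $b_i$ form a tree $\mathcal T$ under inclusion. Its ends are the points of $S=\{\infty\}\cup\{b_i\}$, and $\#S\le N_E+1$. For $B\in\mathcal T$ with centre $b$ and radius $r$, let $k_B$ be its valence and put
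\[
w_B=wr\prod_i\max(|b-a_i|,r)^{\gamma_i}.
\]
The product of the maxima over the roots of one polynomial is a Gauss norm, hence an integral power of $q$. So $w_B$ is a monomial in $q$ and $t$. On the complement in $B$ of its $k_B-1$ maximal sub-balls in $\mathcal T$, the density of $\mu_E$ is $w_B/r$. Therefore
\begin{equation}\label{tree}
qI_E=\sum_{B\in\mathcal T}(q+1-k_B)\,w_B ,
\end{equation}
where the tails are summed as geometric series.

Choose $(m_0,n_0)$ with $N_0n_0-\nu_0m_0=1$, and put $\tau=q^{n_0}t^{-m_0}$. Then $|\tau|=q^{1/N_0}$.

\begin{proposition}\label{principal}
If $\Omega$ is a small ball, $t$ is principal, and $q$ is large in terms of $d$, then $R(t)\ne0$.
\end{proposition}

\begin{proof}
Here $q=\tau^{N_0}$, $t=\tau^{\nu_0}$, and $J(\omega)$ consists of all components of ratio $\lambda$. We have $w_B=\tau^{a(B)}$, with an integer $a(B)$ that does not depend on the choice of the root $\tau$ of $q$. Passing from $B$ to a maximal sub-ball changes $a$ by
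\[
-N_0\Big(1-\sum_i\beta_i\theta_i\Big),
\]
where $\theta_i\in[0,1]$ is the decrease of $\log_q\max(|b-a_i|,r)$. Along a descending path $\theta_i$ equals $1$, then takes at most one intermediate value, then equals $0$. Also, $\theta_i>0$ for at most one maximal sub-ball of $B$. Since $\sum\beta_i\le2$, it follows that $a$ is concave along every path in $\mathcal T$.

Suppose that the components of $J(\omega)$ are not minimal. On each essential one put $p_0$ at infinity. Then $a$ decreases at each descending step by an integer between $1$ and $N_0$. The tree splits into boundedly many vertices and chains, and on each chain $k_B=2$ and $w_B$ is a geometric progression. A branch contributes one more such series. Multiply $R(t)$ by the $N_E$ and by the factors $\tau^A-1$ for $A$ up to a bound depending on $d$. By \eqref{tree}, the result is the value at $\tau$ of a Laurent polynomial with integer coefficients bounded in terms of $d$. This polynomial is the same for all roots $\tau$ of $q$. It is non-zero at the positive root, by Proposition \ref{sign}. So it has no zero of large absolute value.

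Suppose that the components are minimal. As there is no double crossing, there is only one. For a branch, $I_E\ne0$ by \eqref{rule}. For an essential curve, \eqref{tree} converges absolutely, so $a$ has a maximum $a_{\max}$. The tree is the union of $\#S$ rays from a vertex where the maximum is attained. By concavity, each smaller value occurs at most once on each ray. Hence
\[
|\tau^{-a_{\max}}qI_E|\ge q+1-\#S-\frac{q\,\#S}{|\tau|-1},
\]
which is positive for large $q$.
\end{proof}

\subsection{Linear independence}
Let $g$ be the order of $\zeta$ and let $X$ be a variable. Write $\xi=(m,n)\in\mathbb Z^2$ as $A(m_0,n_0)-k(N_0,\nu_0)$, and put $U_\xi=\zeta^kX^A$. Then
\[
U_\xi(\tau)=q^nt^{-m},\qquad \alpha(U_\xi):=A/N_0=n-\lambda m .
\]
This identifies $G=\mathbb Z^2/\mathbb Zg(N_0,\nu_0)$ with a group of monomials. Put $Q=U_{(0,1)}$, so that $Q(\tau)=q$.

Call $U_\xi$ \emph{admissible} if $n$ is prime to $g$. For $E\in J(\omega)$ we have $t^{N_E}=q^{\nu_E}$, so $g$ divides $\nu_E$. By Lemma \ref{data}, the monomials $U_p=U_{(m_p,n_p)}$ of the rational points of an exceptional $E\in J(\omega)$ are admissible. Put $c(U)=(Q-U)/(U-1)$ for $U\ne1$, and $c(1)=-1$. For $U\ne1$,
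\begin{equation}\label{reflect}
c(U)+c(U^{-1})=-(Q+1).
\end{equation}

\begin{lemma}\label{indep}
Let $U$ run through the admissible monomials with $0<\alpha(U)<1$.
\begin{enumerate}
\item The functions $c(U)$ are linearly independent over $\mathbb C$.
\item Those for which $Q$ is not a power of $U$ are linearly independent modulo $\mathbb C[X]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U=U_\xi$ be any admissible monomial of positive degree. No prime divides all four entries of $\xi$ and $g(N_0,\nu_0)$. So the finite group $G/\langle U\rangle$ is cyclic. The class of $(N_0,\nu_0)$ has order $g$ in it. Choose an injective character $\psi$ of this group that sends that class to $\zeta^{-1}$, and put $X_U=\psi(m_0,n_0)$. Then $V(X_U)=\psi(V)$ for all $V\in G$. Thus $V(X_U)=1$ if and only if $V$ is a power of $U$. In particular, if $0<\deg V\le\deg U$, then $V(X_U)=1$ only for $V=U$.

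Consider a non-trivial linear combination of the functions $1/(U-1)$, with $U$ admissible of positive degree. It has a pole at $X_U$, for $U$ of largest degree occurring in it. So these functions are independent. As $Q$ is admissible and
\[
\frac{c(U)}{Q-1}=\frac1{U-1}-\frac1{Q-1},
\]
we obtain (1). In (2) take again $U$ of largest degree. Then $Q(X_U)\ne1$, so $c(U)$ is the only term with a pole at $X_U$.
\end{proof}

A \emph{star} is a finite list $U_1,\dots,U_k$ of admissible monomials with $\alpha_j=\alpha(U_j)<1$, such that either $\sum(1-\alpha_j)<2$, or $\sum(1-\alpha_j)=2$ and $k\ge3$. At most one $\alpha_j$ is $\le0$. The star is \emph{minimal} if none is negative. Its \emph{value} is the rational function $T=Q+1+\sum_jc(U_j)$.

\begin{proposition}\label{stars}
A non-empty linear combination $\rho$ of values of stars, with positive coefficients, is not zero. If one of the stars is minimal, then $\rho/Q$ has a limit at $X=\infty$ with positive real part.
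\end{proposition}

\begin{proof}
Consider a non-minimal star, say with $\alpha_1<0$. For $j>1$ we have $(1-\alpha_1)+(1-\alpha_j)<2$, so $\alpha_j>-\alpha_1$. Also $-\alpha_1<1$. By \eqref{reflect},
\[
T=-c(U_1^{-1})+\sum_{j>1}c(U_j),
\]
and $T/Q\to0$. For a minimal star, $T/Q\to1$, unless some $U_j$ is a root of unity different from $1$. In that case the limit is $1+1/(U_j-1)$, of real part $1/2$. This proves the second assertion.

If no star is minimal, take a monomial of smallest degree occurring in the expressions above. It occurs only as some $U_1^{-1}$, so its total coefficient is negative. Now apply Lemma \ref{indep}(1).
\end{proof}

\section{Main result}

\subsection{The poles of $Z(s,f,\Omega)$}
We say that a zero of $D$ is \emph{attained} if it is a pole whose order equals its multiplicity.

\begin{theorem}[Main Theorem]\label{main}
There is a function $q_0(d)$ with the following property. Let $K$ be any non-archimedean local field, $f\in K[x,y]$ of degree $d\ge1$, and $\Omega\subset K^2$ compact open. Then $D(t)Z(s,f,\Omega)$ is a Laurent polynomial in $t$. Moreover:
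\begin{enumerate}
\item If $\Omega$ is a small ball, all positive zeros and all double zeros of $D$ are attained. So the real parts of the poles are exactly the numbers $-\nu/N$ of the essential curves and the branches. If also $q>q_0(d)$, all principal zeros are attained.
\item Suppose that $q>q_0(d)$ and that $f$ has good reduction. If $\Omega$ is a small ball, all zeros of $D$ are attained. For arbitrary $\Omega$, all zeros are attained except possibly the simple zeros of strict type.
\item For every $f$ there is a finite extension $K_0$ of $K$ such that the conclusions of \textup{(2)} hold over every finite extension $L$ of $K_0$, with $D$, $q$ and $\Omega$ taken over $L$.
\end{enumerate}
\end{theorem}

Subsection \ref{ex1} shows that (1) cannot be extended to the non-principal zeros, and that its bound on $q$ is needed. Subsections \ref{ex2} and \ref{ex3} show that the bound on $q$ and the exception in (2) are needed.

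\begin{proof}
The first assertion and the double zeros in (1) follow from Lemma \ref{upper}. At a simple positive zero, the components of $J(\omega)$ are all minimal or all non-minimal, by Lemma \ref{order}. So $R(t)\ne0$ by Proposition \ref{sign}. The rest of (1) is Proposition \ref{principal}.

Let $\Omega$ be arbitrary and let $t$ be a double zero, with $t^n=q$. Each $w_p$ is then a power of $t$. By Lemma \ref{res}, the leading coefficient is a non-zero multiple of the value at $t$ of a Laurent polynomial whose non-zero coefficients are positive integers bounded in terms of $d$. It does not vanish for large $q$. Zeros of strict type are principal, so over a small ball they are covered by (1). It remains to show that $R(t)\ne0$ when $t$ is simple and $J(\omega)$ contains no strict component.

Under the hypotheses of (2), the monomials $U_p$ of the rational special points of an essential curve form a star, by \eqref{sum} and Lemma \ref{data}. By \eqref{good}, $R(t)=\rho(\tau)$ with $\rho$ as in Proposition \ref{stars}. For given $d$ there are finitely many possibilities for $\lambda$, $\zeta$ and $\rho$. Since $|\tau|=q^{1/N_0}$, we get $\rho(\tau)\ne0$ for $q>q_0(d)$.

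For (3), let $K_1$ be a finite extension over which the absolutely irreducible factors of $f$, the singular points, the centres and the special points are all defined. Over $L\supset K_1$ the resolution is obtained by base change. Let $e$ be the ramification index of $L/K_1$. On each essential curve fix a coordinate over $K_1$ with a special point at infinity.

Call $B\in\mathcal T$ a \emph{node} if $k_B\ge3$. The nodes are the smallest balls containing two of the $a_i$, so they correspond to one another as $L$ varies. The edges at a node partition the special points into sets $\delta$. Put
\[
U_\delta=Q\prod_{p\in\delta}(U_p/Q).
\]
By \eqref{sum} and Lemma \ref{data}, the $U_\delta$ form a star, independent of $L$. Let $T_B$ be its value.

Each step away from $B$ in the direction $\delta$, up to the next node, divides the weight by $u=U_\delta(\tau)$. For a descending step this follows from the definition of $w_B$. For an ascending step we also use $\prod_p(U_p/Q)=Q^{-2}$. If $u\ne1$, the interior of a chain of length $l$ between nodes $B$ and $B'$ contributes to \eqref{tree} the amount
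\[
(q-1)\sum_{i=1}^{l-1}w_Bu^{-i}=w_B\big(c(u)+1\big)+w_{B'}\big(c(u^{-1})+1\big).
\]
An infinite chain has $u\ne1$ and contributes $w_B(c(u)+1)$. Therefore
\[
qI_E=\sum_{B\text{ node}}w_BT_B(\tau)+\sum_{\text{chains with }u=1}(q-1)(l-1)\,w_B ,
\]
where in the last sum $B$ is an end of the chain. The star at such an end is minimal, and $l=O(e)$.

The exponents of $q$ and $t$ in the weight of a node are the valuations in $L$ of fixed elements of $K_1^\times$. Suppose that all $N_E$ divide $e$. Then $t^e=q^{\lambda e}$, so $w_B=q^{-e\eta_B}$ with $\eta_B\in N_0^{-1}\mathbb Z$ independent of $L$. Grouping equal weights gives
\[
R(t)=\sum_\eta q^{-e\eta}R_\eta .
\]
Each $R_\eta$ is a number $\rho(\tau)$ as in Proposition \ref{stars}, plus a non-negative number of size $O(eq)$ that appears only if one of the stars is minimal. There are finitely many choices for $\lambda$, $\zeta$ and the set of singular points in $\Omega$. By Proposition \ref{stars}, there is a constant $C_0$, independent of $L$, such that
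\[
q^{-C_0}\le|R_\eta|\le C_0eq\qquad\text{for } q\ge C_0 .
\]
Once $e$ exceeds a bound independent of $q$, the term with the smallest $\eta$ dominates the sum of the others. It suffices to take $K_0\supset K_1$ with a large residue field, and with a ramification index that is large and divisible by all $N_E$.
\end{proof}

\begin{corollary}\label{global}
Let $f$ be squarefree over a number field $F$, and let $\Omega=O^2$. For almost all completions $K=F_v$, every zero of $D$ is attained, except possibly $t=q$ when it is a simple zero.

In that case let $\widetilde C$ be the normalization of $C$. Let $p_1,\dots,p_r$ be its $K$-points above singular points, and $1+k_i$ the order of the pole of the form $(dx\wedge dy)/df$ at $p_i$. Let $n$ be the number of $K$-rational nodes with conjugate tangents. Then $t=q$ fails to be a pole if and only if
\[
k_1=\dots=k_r=1\quad\text{and}\quad\#\widetilde C(\mathbb F_q)=(q+1)(r-n/2).
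\]
\end{corollary}

\begin{proof}
The first part follows from Lemma \ref{almost} and Theorem \ref{main}(2). At $t=q$ all $\alpha_p$ are integers. By \eqref{sum}, an essential curve of ratio $1$ therefore has a single special point, which is quadratic with $m_p=n_p=1$. So it comes from one of the $n$ nodes, and it contributes $(q+1)/2$ to $R(q)$.

The first curve over a singular point has ratio at most $1$, and there is no double crossing. By Lemma \ref{order}, the branches there are not minimal, so $\alpha_{p_i}=-k_i<0$. The measure on $\widetilde C$ is the absolute value of the given form, whose divisor has good reduction at almost all places. As in \eqref{good}, $\widetilde C$ contributes $\#\widetilde C(\mathbb F_q)+\sum_ic(q^{-k_i})$. Hence
\[
R(q)=\#\widetilde C(\mathbb F_q)+\frac{n(q+1)}2-rq-\sum_{i=1}^r\frac{q-1}{q^{k_i}-1}.
\]
For large $q$, the terms with $k_i\ge2$, if there are any, add up to a number in $(0,1/2)$. All other terms lie in $\frac12\mathbb Z$. The criterion follows.
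\end{proof}

\subsection{Twisted zeta functions}
We use the following consequence of Weil's theory \cite{W}. Let $\chi$ be a character of $\mathbb F_q^\times$ and $\phi\in\mathbb F_q(z)^\times$. Suppose that the Kummer character $\chi\circ\phi$ is ramified at $k>0$ geometric points of $\mathbb P^1$. Then the sum of its Frobenius values at the unramified rational points is $-(\sigma_1+\dots+\sigma_{k-2})$. Here the $\sigma_i$ have absolute value $\sqrt q$ and are Frobenius eigenvalues of the Jacobian of the associated cyclic cover.

\begin{theorem}\label{twist}
Let $f$ be a non-constant polynomial over a number field $F$. There is a finite extension $F'$ of $F$ such that the following holds for almost all completions $K$ of $F'$ for which $q$ is not a square. If $\Omega$ is a small ball and $J(\omega)$ contains no branch, then $Z(\omega,f,\Omega)$ has a pole of order exactly $o(\omega)$ at $\omega$.
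\end{theorem}

By Chebotarev's theorem, this covers a set of completions of $F$ of positive density. Subsection \ref{ex4} shows that the condition on $q$ cannot be dropped.

\begin{proof}
Work first over a field where the singular points, centres and special points are rational. Let $\Lambda$ be a common multiple of $2$ and all $N_E$. Fix a prime $\ell$ larger than $\Lambda$ times the number of exceptional curves. Let $F'$ contain, in addition:
\begin{itemize}
\item the $\Lambda$-th roots of unity;
\item $\Lambda$-th roots of the leading coefficient of each $\Phi(1,z)$ and of the differences of its distinct roots $a_j$;
\item the $\ell$-torsion of the Jacobians of the finitely many cyclic covers of $\mathbb P^1$ of degree dividing $\Lambda$ that are branched only at the special points of one exceptional curve.
\end{itemize}
Discard the places dividing $\Lambda\ell$, those where one of these constants is not a unit, and those where an exceptional curve or a cover has bad reduction.

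By Lemma \ref{upper} we may assume $o(\omega)=1$. Let $E$ run through the essential curves of $J(\omega)$. The character $\chi=\omega|_{O^\times}$ has order dividing $N_E$. So it is tame, and it is trivial on the constants above. Call a special point \emph{unramified} if $\chi^{m_p}=1$, and call $E$ unramified if all its special points are. Summing over residue discs gives
\[
qI_E=S_E+\sum_{p\text{ special, unramified}}c(u_p).
\]
Here $S_E=q+1$ if $E$ is unramified. Otherwise $S_E=-(\sigma_1+\dots+\sigma_{k_E-2})\in\mathbb Z[e^{2\pi i/\Lambda}]$, where $k_E$ is the number of ramified points. Frobenius fixes the $\ell$-torsion, so $\sigma_i\equiv1\pmod\ell$ in the ring of algebraic integers.

Define $\lambda,\zeta,\tau$ and the $U_p$ from $t=\omega(\pi)$ as in Section 5. Then
\[
\sum_EqI_E/N_E=\Sigma+\rho(\tau),\qquad\Sigma=\sum_{E\text{ ramified}}S_E/N_E,
\]
where $\rho\in\mathbb Q(\zeta)(X)$ collects the terms $Q+1$ and $c(U_p)$. There are finitely many possibilities for $\rho$. Suppose that $\Sigma+\rho(\tau)=0$ and that $q$ is large.

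\smallskip
\emph{Step 1: $\rho$ is a polynomial of degree at most $N_0/2$.}
We argue as in Runge's method. Write $\rho=\rho_1+\rho_2$, with $\rho_1$ a polynomial and $\rho_2(\infty)=0$. The number $\tau$ is an algebraic integer, and all its conjugates have absolute value $q^{1/N_0}$. A fixed integer multiple of $\rho_2(\tau)=-\Sigma-\rho_1(\tau)$ is therefore an algebraic integer whose conjugates all have absolute value less than $1$. So $\rho_2(\tau)=0$, and for large $q$ this forces $\rho_2=0$. The degree bound follows from $\Sigma=O(\sqrt q)$.

\smallskip
\emph{Step 2: $\rho$ is a linear polynomial in $Q$ plus $\sum n_Uc(U)$, with $0<\alpha(U)<1$ and $n_U\ge0$.}
This is clear if the curves are minimal. Suppose that they are not, and apply \eqref{reflect} to each unramified point $p_0$. The limit of $\rho/Q$ is $-\sum1/N_E$, summed over the ramified $E$ whose point $p_0$ is unramified. By Step 1 there are no such curves.

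Suppose that some $E$ is unramified. It has at least two special points other than $p_0$, and they satisfy $\sum(1-\alpha_p)<1$. So one of them has $\alpha_p>1/2$. Among the unramified special points of all the curves, choose one with largest $\alpha_p$. The terms $-c(U_{p_0}^{-1})$ have smaller $\alpha$, so $c(U_p)$ has a positive coefficient in $\rho$. Since $1/2<\alpha_p<1$, the monomial $Q$ is not a power of $U_p$. This contradicts Step 1 and Lemma \ref{indep}(2). Hence, in the non-minimal case, all the curves and all the points $p_0$ are ramified.

\smallskip
\emph{Step 3: all curves are ramified, and every unramified special point has $U_p^2=Q$.}
By Lemma \ref{indep}(2), each $U$ with $n_U>0$ satisfies $Q=U^a$ for some $a\ge2$. Then $c(U)=U+\dots+U^{a-1}$. The equation $Q=U^a$ shows that $a$ is prime to $g$, the order of the torsion subgroup of $G$. So $a$ determines $U$. The degree bound now forces the coefficient of $Q$ to vanish, and then $a=2$. This settles the non-minimal case.

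In the minimal case, suppose that $E$ is unramified. If $E$ has a point with $\alpha_p=0$, then by \eqref{sum} it has exactly two other special points, both with the same $U$ and $U^2=Q$. The product of the three monomials is $Q$, so $U_p=1$. This is a double crossing, which is excluded. Hence $E$ is the only minimal component, and the coefficient of $Q$ is $1/N_E\ne0$, a contradiction. So all the curves are ramified. The coefficient of $Q$ is then $\sum1/(N_E(U_p-1))$, summed over the unramified points with $\alpha_p=0$. Each term has real part $-1/(2N_E)$, so there are no such points.

\smallskip
We now have $\Sigma\pm n\sqrt q=0$ with a rational number $n\ge0$. If $n>0$, then $\sqrt q\in\mathbb Q(e^{2\pi i/\Lambda})$. This is impossible, because $q$ is an odd power of a prime that is unramified in that field. So $n=0$ and all special points are ramified. Then $3\le k_E\le N_E$, and
\[
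\Lambda\Sigma\equiv-\sum_E\frac\Lambda{N_E}(k_E-2)\not\equiv0\pmod\ell
\]
by the choice of $\ell$. This contradiction proves the theorem.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AL} A. A. Albarrac\'in-Mantilla and E. Le\'on-Cardenal, \emph{Igusa's local zeta functions and exponential sums for arithmetically non degenerate polynomials}, arXiv:1604.02497.
\bibitem{CV} Pi. Cassou-Nogu\`es and W. Veys, \emph{Newton trees for ideals in two variables and applications}, Proc. London Math. Soc. 108 (2014).
\bibitem{D} J. Denef, \emph{Report on Igusa's local zeta function}, Ast\'erisque 201--203 (1991).
\bibitem{H} R. Hartshorne, \emph{Algebraic Geometry}, Springer, 1977.
\bibitem{HLN} H. T. Hoang, Q. T. L\^e and H. L. Nguyen, \emph{The $p$-adic zeta function of a plane curve singularity}, arXiv:2412.05470.
\bibitem{IS} D. Ibadula and D. Segers, \emph{Determination of the real poles of the Igusa zeta function for curves}, Rev. Mat. Complut. 25 (2012); arXiv:1006.5162.
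\bibitem{I1} J.-I. Igusa, \emph{An Introduction to the Theory of Local Zeta Functions}, Amer. Math. Soc., 2000.
\bibitem{I2} J.-I. Igusa, \emph{Complex powers of irreducible algebroid curves}, Geometry Today (Roma 1984), Birkh\"auser, 1985.
\bibitem{La} R. P. Langlands, \emph{Orbital integrals on forms of $SL(3)$, I}, Amer. J. Math. 105 (1983).
\bibitem{Lo} F. Loeser, \emph{Fonctions d'Igusa $p$-adiques et polyn\^omes de Bernstein}, Amer. J. Math. 110 (1988).
\bibitem{M} D. Meuser, \emph{On the poles of a local zeta function for curves}, Invent. Math. 73 (1983).
\bibitem{SZ} M. J. Saia and W. A. Zuniga-Galindo, \emph{Local zeta function for curves, non-degeneracy conditions and Newton polygons}, Trans. Amer. Math. Soc. 357 (2005), 59--88; arXiv:math/0107189.
\bibitem{S} D. Segers, \emph{On the smallest poles of Igusa's $p$-adic zeta functions}, Math. Z. 252 (2006).
\bibitem{St} L. Strauss, \emph{Poles of a two-variable $p$-adic complex power}, Trans. Amer. Math. Soc. 278 (1983).
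\bibitem{T} S. Tan, \emph{The multivariable strong monodromy conjecture for plane curves}, arXiv:2608.26087.
\bibitem{V1} W. Veys, \emph{On the poles of Igusa's local zeta function for curves}, J. London Math. Soc. 41 (1990).
\bibitem{V2} W. Veys, \emph{Determination of the poles of the topological zeta function for curves}, Manuscripta Math. 87 (1995).
\bibitem{W} A. Weil, \emph{On some exponential sums}, Proc. Nat. Acad. Sci. USA 34 (1948).
\end{thebibliography}
\end{document}
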